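\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ka{\kappa}
\def\om{\omega}
\def\Om{\Omega}
\def\ph{\varphi}
\def\p{\partial}
\def\ddb{i\partial\bar\partial}

\title{Compact nonlinear gravitons: rigidity on Kodaira surfaces and superposition of waves on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gindikin structure in 4D is a self-dual vacuum Einstein metric of neutral signature together with its three parallel 2-forms. In 1999 Kamada showed that a compact manifold with such a structure is a primary Kodaira surface or a complex torus. We study which metrics occur.

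On Kodaira surfaces we solve this problem completely: every solution of the heavenly equation is one of the $pp$-waves found by Petean. On tori, by contrast, every finite jet of a self-dual vacuum Einstein metric is realized by a nonlinear superposition of plane waves, and we give elementary, geodesically complete metrics without any local conformal Killing vector. For Diophantine period lattices with finitely many null directions we prove that the superpositions exhaust all solutions near the flat one.
\end{abstract}

\tableofcontents

\section*{Introduction}

The nonlinear graviton construction of Penrose \cite{Pen} and the heavenly equations of Pleba\'nski \cite{Ple} describe self-dual vacuum Einstein (SDVE) metrics locally. In neutral signature such a metric is encoded by a family of closed simple 2-forms depending quadratically on a parameter \cite{Gin}. The kernels of these forms make up a Kronecker web. Following Panasyuk and Szereszewski \cite{PS} we call the family a Gindikin structure. It is also known as a neutral hyperk\"ahler or hypersymplectic structure.

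A long-standing aim of this theory is to find explicit metrics without symmetries, the model problem being the Ricci-flat metrics on a K3 surface \cite{MNS}. Konopelchenko, Schief and Szereszewski \cite{KSS} showed that a generic SDVE metric arising from the dispersionless Hirota system has no conformal Killing vectors, and \cite{PS} proposes a twisting procedure to search for explicit ones. These constructions are local.

The compact theory in neutral signature goes back to Petean \cite{Pet} and Kamada \cite{Kam}, see also \cite{FPPS} and \cite[Sec.~6.3]{DW}. The underlying manifold is a primary Kodaira surface or a complex torus, and the metrics correspond to solutions of the I Pleba\'nski equation
\[
(\om_0+\ddb\theta)^2=\om_0^2,
\]
where $\om_0$ is an \emph{indefinite} K\"ahler form. For definite $\om_0$ the only solutions are constants. For indefinite $\om_0$ the equation is ultrahyperbolic and there is no maximum principle. The standard compact solutions are the $pp$-waves, for which the linear and the quadratic parts of the equation vanish separately.

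This paper has three results on the set of all solutions.
\begin{enumerate}
\item On a Kodaira surface every smooth solution is a $pp$-wave (Theorem \ref{thKod}). No smallness or symmetry is assumed. This classifies the Gindikin structures on all compact 4-manifolds other than the torus.
\item On tori any number of small plane waves with distinct spectral parameters can be superposed. The resulting metrics are geodesically complete and realize every finite jet of an SDVE metric (Theorems \ref{thSup}, \ref{thJet}). There are elementary complete examples without local conformal Killing vectors (Theorem \ref{thEx}).
\item If the period lattice is Diophantine and has $N$ null directions, every solution near the flat one is a superposition of $N$ waves. Thus such solutions are parametrized by $N$ functions of one variable (Theorem \ref{thUniq}).
\end{enumerate}
Large solutions on tori, and lattices outside this Diophantine class, are not classified here.

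The first result comes from three integral identities, which force a circle symmetry, and from the topology of the level sets of the corresponding moment map. The second uses twistor functions with simple poles at real values of the spectral parameter. For the third we prove a quantitative form of the Penrose contour integral formula on a superposition background and insert it into a Nash--Moser iteration.

Section \ref{s1} fixes the notation and Section \ref{s2} treats Kodaira surfaces. Sections \ref{s3} and \ref{s4} contain the constructions on tori, and Section \ref{s5} their converse. Open questions are collected in Section \ref{s6}. The appendices contain the linear estimate and a criterion of geodesic completeness.

Local multi-wave solutions of the heavenly equation have a long history, and we claim no novelty for the local ansatz of Section \ref{s3}. It is a multi-phase solution of the kind studied by Ferapontov and Pavlov \cite{FP}. Its expansion in the amplitudes is a version of the perturbiner of Rosly and Selivanov \cite{RS}, whose description by trees appears in \cite{AMS,Mil}. The global statements (1)--(3) are, as far as we know, new.

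\section{Short reminder on Gindikin structures and compact complex surfaces}
\label{s1}

\begin{defi}
A \emph{Gindikin structure} on a 4-manifold $M$ is a family of real closed 2-forms $\be^t=\be_0+t\be_1+t^2\be_2$ such that $\be^t\wedge\be^t=0$ and $\be^t\wedge\be^s$ vanishes nowhere for $t\ne s$.
\end{defi}

\begin{theo}[\cite{Gin}, see also \cite{PS,DW}]\label{thGin}
Locally $\be^t=(\gamma_0+t\gamma_1)\wedge(\delta_0+t\delta_1)$ for some coframe. The metric $g=\gamma_0\odot\delta_1-\gamma_1\odot\delta_0$ is globally defined and SDVE, and the forms $\be_i$ are parallel. Every SDVE metric of neutral signature arises locally in this way.
\end{theo}

We shall use two other parametrizations of the family. Define a complex form $\Om$ and a real form $\om$ by
\[
\be(\al):=\cos^2\!\al\,\be_0+\cos\al\sin\al\,\be_1+\sin^2\!\al\,\be_2=e^{-2i\al}\Om+\om+e^{2i\al}\bar\Om,
\]
and put $B^\la:=\Om+\la\om+\la^2\bar\Om$. The real members of the family correspond to $|\la|=1$. The algebraic conditions of the definition become
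\begin{equation}\label{alg}
\Om\wedge\Om=0,\qquad \Om\wedge\om=0,\qquad \om^2=-2\,\Om\wedge\bar\Om\neq0.
\end{equation}
Hence $\Om$ is a holomorphic symplectic form for a complex structure on $M$, and $\om$ is an indefinite K\"ahler form. On a compact $M$ we integrate functions against $\Om\wedge\bar\Om$, normalized to total mass one.

\begin{theo}[\cite{Kam}]\label{thKam}
If $M$ is compact and connected, this complex surface is a complex torus or a primary Kodaira surface.
\end{theo}

\section{The heavenly equation on Kodaira surfaces}
\label{s2}

A primary Kodaira surface $M$ is the quotient of $\C^2$ by a cocompact lattice in the nilpotent group of maps $(z,w)\mapsto(z+a,\,w+\bar az+b)$. It fibres over an elliptic curve with coordinate $z$ and has $b_1=3$, $h^{0,1}=2$ \cite{Kod}. The forms $dz$ and $\eta=dw-\bar z\,dz$ are a global $(1,0)$-coframe with $d\eta=dz\wedge d\bar z$. Every holomorphic 2-form is a constant multiple of $dz\wedge\eta$. The dual frame is
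\[
D=\p_z+\bar z\p_w,\qquad E=\p_w .
\]
The fields $D,E,\bar D,\bar E$ are divergence free, and their only nonzero bracket is
\begin{equation}\label{br}
[D,\bar D]=\bar E-E.
\end{equation}

\begin{theo}\label{thKod}
Let $M$ be a compact connected 4-manifold with a Gindikin structure, and suppose that $M$ is not a torus. Then $M$ is a primary Kodaira surface and
\begin{equation}\label{pp}
\Om=c_0\,dz\wedge\eta,\qquad
\om=i\big(F\,dz\wedge d\bar z+c\,dz\wedge\bar\eta+\bar c\,\eta\wedge d\bar z\big),
\end{equation}
where $c_0,c$ are constants with $|c_0|=|c|\ne0$ and $F$ is a smooth real function on the base elliptic curve. Conversely, all such data define a Gindikin structure.
\end{theo}

The metrics (\ref{pp}) are those of Petean \cite{Pet}. They are $pp$-waves: the real and imaginary parts of $E$ are parallel null vector fields.

We first write down the equation, as in \cite{Kam}, and then prove two lemmas. Call a form \emph{invariant} if its coefficients in the coframe $dz,\eta,d\bar z,\bar\eta$ are constant. By Nomizu's theorem \cite{Nom} every de Rham class contains an invariant form, so $\om=\om_1+da$ with $\om_1$ invariant and $a$ real. Since $\int_M\om\wedge\Om=0$, the form $\om_1$ has type $(1,1)$, and so $\bar\p a^{0,1}=0$. The classes of $d\bar z$ and $\bar\eta$ are independent in $H^{0,1}$, because $\bar Df$ and $\bar Ef$ have mean zero for every $f$. Therefore $a^{0,1}$ is the sum of an invariant form and a $\bar\p$-exact one. It follows that
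\[
\om=\om_0+\ddb\theta,\qquad
\om_0=i\big(r\,dz\wedge d\bar z+c\,dz\wedge\bar\eta+\bar c\,\eta\wedge d\bar z\big),
\]
with $\theta$ real, $r\in\R$ and $c\in\C$. There is no term $\eta\wedge\bar\eta$ because $\om_0$ is closed. Both $\om^2$ and $\om_0^2$ are constant multiples of $\Om\wedge\bar\Om$ with the same integral. Hence $\om^2=\om_0^2$ and $c\neq0$.

Put $u=E\theta$ and $v=D\theta$. By (\ref{br}),
\[
\p\bar\p\theta=(\bar Dv-u)\,dz\wedge d\bar z+\bar Ev\,dz\wedge\bar\eta+\bar Du\,\eta\wedge d\bar z+\bar Eu\,\eta\wedge\bar\eta .
\]
With $\{f,h\}:=\bar Df\,\bar Eh-\bar Ef\,\bar Dh$, the equation $\om^2=\om_0^2$ reads
\begin{equation}\label{eqK}
\{v,u\}+(r-u)\bar Eu-c\,\bar Du-\bar c\,\bar Ev=0.
\end{equation}

\begin{lemm}\label{lemReal}
For every smooth real solution $\theta$ of (\ref{eqK}) the function $u$ is real.
\end{lemm}

\begin{proof}
Since $\bar D$ and $\bar E$ commute and are divergence free, $\int\{f,h\}=0$ for all $f,h$. Multiply (\ref{eqK}) by $u^m$, $m=1,2$, and integrate. The first term becomes $\{v,u^{m+1}\}/(m+1)$, and the next two become derivatives of polynomials in $u$. Hence
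\begin{equation}\label{id12}
\int u\,\bar Ev=\int u^2\,\bar Ev=0.
\end{equation}
Now multiply (\ref{eqK}) by $v$ and integrate. The terms $\frac12\{v^2,u\}$ and $v\bar Ev$ contribute nothing. By (\ref{id12}),
\[
\int v\,(r-u)\bar Eu=-\int\big(ru-\tfrac12u^2\big)\bar Ev=0 .
\]
Therefore $I:=\int v\,\bar Du=\int D\theta\cdot\bar DE\theta$ vanishes. Integrating by parts in two ways gives $I=-\int\theta\,ED\bar D\theta$ and $I=\int\theta\,E\bar DD\theta$. We add these and use (\ref{br}):
\[
2I=\int\theta\,E(E-\bar E)\theta=-\int u(u-\bar u).
\]
The real part of the right hand side is $2\int(\operatorname{Im}u)^2$.
\end{proof}

Thus $\theta$ does not depend on $\operatorname{Im}w$, so it is a function of $z$ and $\sigma=w+\bar w-|z|^2$. The closed forms $dz$, $d\bar z$, $d\sigma=\eta+\bar\eta$ give a basis of $H^1(M,\C)$. Their periods form a lattice in $\C\times\R$, and $\theta$ descends to the quotient $T^3$. On functions of $(z,\sigma)$ we have $D=\p_z$ and $E=\bar E=\p_\sigma$.

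Choose real linear coordinates $x,y$ on the $z$-plane such that $\p_z\p_{\bar z}=\p_x^2+\p_y^2=:\Delta$ and $\bar c\p_z+c\p_{\bar z}=b\p_x$ with $b>0$. Then (\ref{eqK}) becomes
\begin{equation}\label{eq3}
(r-u+\Delta\theta)\,u_\sigma=u_x^2+u_y^2+b\,u_x,\qquad u=\theta_\sigma .
\end{equation}

\begin{lemm}\label{lemZero}
Every smooth solution of (\ref{eq3}) on $T^3$ has $u=0$.
\end{lemm}

\begin{proof}
The function $u$ has mean zero. Suppose it is not constant. By Sard's theorem it attains a regular value $p_0$. Let $S$ be a component of $\{u=p_0\}$.

\emph{Step 1: $S$ is a torus.} If $u_x=u_\sigma=0$ at a point, then (\ref{eq3}) gives $u_y=0$ there. Hence $dy|_S$ vanishes nowhere. The closed orientable surface $S$ is therefore a torus, and $[dy]\ne0$ in $H^1(S,\R)$.

\emph{Step 2: the periods of $S$.} Consider the vector field
\[
Z=-(b+u_x)\p_x-u_y\p_y+(r+\Delta\theta)\p_\sigma .
\]
It is divergence free, and (\ref{eq3}) says that $Zu=uu_\sigma$. So $Z-p\p_\sigma$ is tangent to the level $\{u=p\}$. The flux of a divergence free field through a closed surface in $T^3$ equals the flux of its mean, and the mean of $Z$ is $-b\p_x+r\p_\sigma$. For $p$ near $p_0$ the level $\{u=p\}$ has a component isotopic to $S$. Consequently
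\[
-b\int_Sdy\wedge d\sigma+(r-p)\int_Sdx\wedge dy=0
\]
for all such $p$, and both integrals vanish. Since $S$ is a torus, this means that $[dx]=a[dy]$ and $[d\sigma]=a'[dy]$ in $H^1(S,\R)$ for some constants $a,a'$.

\emph{Step 3: the contradiction.} The image of $\pi_1(S)$ in the lattice is thus generated by a single vector $\gamma\ne0$ proportional to $(a,1,a')$. The surface $S$ lifts to an embedded surface in $\R^3/\Z\gamma\cong S^1\times\R^2$, where it bounds a compact domain $U$. The function $\ell=x-ay$ is well defined on $U$.

The function $u$ equals $p_0$ on $\p U$ and is not constant on $U$. Choose a smooth $\chi\ge0$ which vanishes near $p_0$ and is such that $\chi(u)\not\equiv0$ on $U$. Let $R_1$ and $R_2$ be the primitives of $\chi(p)$ and $p\chi'(p)$ that vanish near $p_0$. Then $\operatorname{div}(\chi(u)Z)=\p_\sigma R_2(u)$. Multiply by $\ell$ and integrate over $U$. There are no boundary terms and $\p_\sigma\ell=0$, so
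\[
0=-\int_U\chi(u)\,Z\ell=b\int_U\chi(u)+\int_U(\p_x-a\p_y)R_1(u)=b\int_U\chi(u)>0 .\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{thKod}]
By Theorem \ref{thKam}, $M$ is a primary Kodaira surface. By Lemmas \ref{lemReal} and \ref{lemZero}, $\theta$ depends only on $z$. This gives (\ref{pp}) with $F=r+\theta_{z\bar z}$. Conversely, the forms (\ref{pp}) are closed, and they satisfy (\ref{alg}) exactly when $|c_0|=|c|\ne0$.
\end{proof}

\section{Nonlinear superposition of plane waves on tori}
\label{s3}

Let $M=\C^2/\Gamma$, with coordinates $z=(z^1,z^2)$, and put
\[
\Om=dz^1\wedge dz^2,\qquad \om_0=dz^1\wedge d\bar z^2+d\bar z^1\wedge dz^2 .
\]
The group $SL(2,\C)$ acts transitively on Hermitian forms of determinant $-1$. By the $\p\bar\p$-lemma, every Gindikin structure on a torus can therefore be written, for a suitable lattice $\Gamma$, as $(\Om,\om_0+\ddb\theta)$ with
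\begin{equation}\label{MA}
(\om_0+\ddb\theta)^2=\om_0^2 .
\end{equation}

Write $[a,b]=a^1b^2-a^2b^1$. A real linear function on $\C^2$ has the form $k=[\xi,z]+[\bar\xi,\bar z]$. The linear part $\square_0$ of (\ref{MA}) has symbol proportional to $Q(k):=i[\xi,\bar\xi]$, a quadratic form of signature $(2,2)$. The null covectors are
\[
k=[\ka,x(\al)],\qquad \ka\in\R^2,\qquad x(\al):=e^{-i\al}z+e^{i\al}\bar z .
\]
We call $e^{2i\al}$ the \emph{spectral parameter} of $k$. Let $\Gamma^*=\{k: k(\Gamma)\subset2\pi\Z\}$.

Take nonzero null covectors $k_j=[\ka_j,x(\al_j)]\in\Gamma^*$, $j=1,\dots,N$, with pairwise different $\la_j=e^{2i\al_j}$. Define a symmetric matrix by
\[
a_{jl}=\frac{[\ka_j,\ka_l]}{2\sin(\al_j-\al_l)}\quad(j\ne l),\qquad a_{jj}=0 .
\]

\begin{theo}\label{thSup}
Let $H=(H_1,\dots,H_N)$ be smooth real $2\pi$-periodic functions, put $h_j=H_j'$, and assume that $\sum_l|a_{jl}|\sup|h_l'|<1$ for all $j$.
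\begin{enumerate}
\item The equations
\begin{equation}\label{phase}
\ph_j=k_j+\sum_l a_{jl}\,h_l(\ph_l)
\end{equation}
have a unique solution on $\C^2$. The function
\begin{equation}\label{theta}
\theta(H)=\sum_jH_j(\ph_j)-\frac12\sum_{j,l}a_{jl}\,h_j(\ph_j)h_l(\ph_l)
\end{equation}
is a smooth solution of (\ref{MA}) on $M$. It is real analytic if $H$ is.
\item The corresponding SDVE metric is geodesically complete.
\end{enumerate}
\end{theo}

\begin{proof}
The right hand side of (\ref{phase}) is a contraction of $\R^N$ in the maximum norm. So the solution exists and is unique, and it is smooth or analytic by the implicit function theorem. By uniqueness $\ph_j-k_j$ is $\Gamma$-periodic. From now on $h_j$ stands for $h_j(\ph_j)$. The symmetry of $a$ gives
\begin{equation}\label{dtheta}
d\theta=\sum_jh_j\,dk_j .
\end{equation}

Introduce the $\C^2$-valued twistor function
\begin{equation}\label{mu}
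\mu(\la)=z+\la\bar z+\sum_j\frac{i\la e^{i\al_j}}{\la-\la_j}\,\ka_jh_j .
\end{equation}
Its component $[\ka_j,\mu]$ is regular at $\la_j$, where by (\ref{phase}) it equals $e^{i\al_j}\ph_j$. A complementary component has at most a simple pole there, with residue proportional to $h_j$. Since $d\ph_j\wedge dh_j=0$, the form $d\mu^1\wedge d\mu^2$ has no poles. It is therefore a quadratic polynomial in $\la$, with constant term $\Om$ and leading coefficient $\bar\Om$. By (\ref{dtheta}) the coefficient of $\la$ is
\[
\om_0-i\sum_jdh_j\wedge\p k_j=\om_0-i\,d\p\theta=\om_0+\ddb\theta .
\]
Thus $B^\la=d\mu^1\wedge d\mu^2$ is simple, which gives (\ref{MA}).

For Item 2 we pass to the real function
\[
m(\al)=e^{-i\al}\mu(e^{2i\al})=x(\al)+\sum_l\frac{\ka_lh_l}{2\sin(\al-\al_l)},\qquad \be(\al)=dm^1\wedge dm^2 .
\]
Let $n_j(\al)$ be $m(\al)$ with the $j$-th term of the sum omitted. Choose $\ka'$ with $[\ka',\ka_j]=1$ and put $\nu_j=[\ka',n_j(\al_j)]$, $\psi_j=[\ka_j,n_j'(\al_j)]$. Note that $\ph_j=[\ka_j,n_j(\al_j)]$. Letting $\al\to\al_j$ we get
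\begin{equation}\label{atpole}
\be(\al_j)=-d\ph_j\wedge\big(d\nu_j-\tfrac12h_j'(\ph_j)\,d\psi_j\big).
\end{equation}
In particular $d\ph_j$ vanishes nowhere. Now apply Lemma \ref{lemCompl}, with the forms $d[\ka_j,n_j(\al)]$ near $\al_j$ (mod $\pi$) and the forms $dm^1(\al)$ elsewhere.
\end{proof}

We call $\theta(H)$ the \emph{superposition} of the waves $H_j(k_j)$. On a Kodaira surface compactness forces two parallel vector fields. On tori it imposes no condition on the jet of the metric at a point.

\begin{theo}\label{thJet}
Let a smooth Gindikin structure be given near a point, and let $m$ be a positive integer. Then there is a real analytic, geodesically complete superposition on a torus which has, in suitable coordinates, the same $m$-jet at a point.
\end{theo}

\begin{proof}
Choose holomorphic coordinates centred at the point in which $\Om=dz^1\wedge dz^2$ and $\om(0)=\om_0$. Then $\om=\om_0+\ddb\theta$, where $\theta=O(|z|^3)$ solves (\ref{MA}). Let $\theta_d$, $3\le d\le m+2$, be its homogeneous Taylor components. The nonlinearity in (\ref{MA}) is quadratic in the second derivatives, so $\square_0\theta_d$ is determined by the components of lower degree. Fix a linear projection $\pi_d$ of the forms of degree $d$ onto the kernel $\mathcal H_d$ of $\square_0$. Then the $(m+2)$-jet of any solution of order $O(|z|^3)$ is determined by
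\[
\pi(\theta):=(\pi_d\theta_d)_{3\le d\le m+2}\in\bigoplus_d\mathcal H_d .
\]

The space $\mathcal H_d$ is spanned by the powers $k^d$ of real null covectors. Indeed, it is the annihilator of the multiples of $Q$, and a polynomial vanishing on the real null cone is a multiple of $Q$. Let $\Gamma=2\pi\Z[i]^2$. The covectors with $\ka\in\mathbb Q^2$ and $e^{i\al}\in\mathbb Q(i)$ are dense in the null cone, even after finitely many spectral parameters are excluded, and each has a nonzero multiple in $\Gamma^*$. We can therefore choose successively $k_1,\dots,k_N\in\Gamma^*$, with different spectral parameters, whose $d$-th powers span $\mathcal H_d$ for every $d\le m+2$.

Take $H_j(\ph)=\sum_{d=3}^{m+2}p_{jd}\sin^d\ph$ with small coefficients $p_{jd}$. Then $\ph_j(0)=0$ and $\theta(H)=O(|z|^3)$. To first order in $p$ we have $\theta(H)=\sum p_{jd}\sin^dk_j$. The differential of $p\mapsto\pi(\theta(H))$ at $p=0$ is thus block triangular with surjective diagonal blocks. So the image of this map contains a neighbourhood of zero.

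The function $\epsilon^{-2}\theta(\epsilon z)$ solves (\ref{MA}) and has components $\epsilon^{d-2}\theta_d$. For small $\epsilon$ it therefore has the same $(m+2)$-jet as some $\theta(H)$. The required superposition is $\epsilon^2\theta(H)(z/\epsilon)$, on $\C^2/\epsilon\Gamma$.
\end{proof}

\section{Explicit compact metrics without conformal Killing vectors}
\label{s4}

When there are four independent phases one can use them as coordinates, and no implicit equation remains. This leads to the following family, which we verify directly.

\begin{theo}\label{thEx}
Let $t_1,\dots,t_4$ be distinct real numbers and let $q_j=q_j(x^j)$ be smooth $2\pi$-periodic functions. Put $f_{ij}=(q_j-q_i)/(t_i-t_j)$ and assume that $J=f_{14}f_{23}-f_{13}f_{24}$ vanishes nowhere.
\begin{enumerate}
\item The formula
\begin{equation}\label{expl}
\be^t=\prod_{l=1}^4(t-t_l)\ \Big(\sum_{i=1}^4\frac{dx^i}{t-t_i}\Big)\wedge\Big(\sum_{j=1}^4\frac{q_j(x^j)\,dx^j}{t-t_j}\Big)
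\end{equation}
defines a Gindikin structure on $\R^4/2\pi\Z^4$ whose metric is geodesically complete.
\item Let $t_j=j$ and $q_j=j^2+\epsilon\cos x^j$. For all sufficiently small $\epsilon\neq0$ the metric has no nonzero conformal Killing vector on any open set.
\end{enumerate}
\end{theo}

\begin{proof}
The form (\ref{expl}) is closed and simple. It is a quadratic polynomial in $t$ because the terms with $i=j$ vanish. Hence $\be^t\wedge\be^s$ is $(t-s)^2$ times a fixed 4-form. Up to a nonzero constant,
\[
\be^{t_j}=dx^j\wedge\ell_j,\qquad \ell_j=\sum_{i\ne j}f_{ij}\,dx^i .
\]
So $\be^{t_1}\wedge\be^{t_2}$ is a nonzero constant times $J\,dx^1\wedge\dots\wedge dx^4$, and the structure is nondegenerate. The 1-form
\begin{equation}\label{ver}
\prod_l(t-t_l)\sum_i\frac{dx^i}{t-t_i}
\end{equation}
is closed, is nonzero for every $t\in\R\mathbb P^1$, and divides $\be^t$. Completeness follows from Lemma \ref{lemCompl}.

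In Item 2 we have $J=1$ at $\epsilon=0$. The coefficients of the metric are analytic functions of $q_1,\dots,q_4$, so
\[
g_\epsilon=g_0+\epsilon\sum_jA_j\cos x^j+O(\epsilon^2)
\]
with constant $g_0$ and $A_j=\p g/\p q_j$.

We claim that $A_j$ is nonzero on the hyperplane $\ker dx^j$. This hyperplane contains the totally null plane $\ker\be^{t_j}$. The restriction of $g$ to it therefore has rank two, and is the product of $\ell_j$ and an independent linear form. The form $\p\ell_j/\p q_j=\sum_{i\ne j}dx^i/(t_i-t_j)$ is not proportional to $\ell_j$, since the $q_i$ are distinct. So the derivative of the product is nonzero modulo $\ell_j$, which proves the claim.

The linearized curvature of $A_j\cos x^j$ has components $R_{jajb}=\pm\frac12(A_j)_{ab}\cos x^j$ for $a,b\neq j$. Since $g_\epsilon$ is Ricci-flat, its Weyl tensor, taken of type $(1,3)$, is
\[
C_\epsilon=\epsilon\sum_jC_j\cos x^j+O(\epsilon^2),
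\]
with constant tensors $C_j\ne0$.

Suppose that $g_\epsilon$ has a nonzero local conformal Killing vector $K_\epsilon$ for a sequence of nonzero $\epsilon\to0$. By the standard prolongation, conformal Killing vectors are the parallel sections of a connection on a bundle of rank 15, whose coefficients are analytic functions of a finite jet of the metric. Since $g_\epsilon$ is analytic, $K_\epsilon$ extends to the universal cover $\R^4$. Normalize these sections at the origin and pass to a subsequence. Then $K_\epsilon$ converges locally, with all derivatives, to a nonzero conformal Killing vector $K$ of $g_0$. Its components $K^j$ are polynomials.

Dividing $\mathcal L_{K_\epsilon}C_\epsilon=0$ by $\epsilon$ and passing to the limit, we get
\[
\sum_j\big(\cos x^j\,\mathcal L_KC_j-\sin x^j\,K^jC_j\big)=0 .
\]
The functions $\cos x^j$, $\sin x^j$ are linearly independent over the polynomials. Hence all $K^j$ vanish, a contradiction.
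\end{proof}

\begin{rema}
The $f_{ij}$ are the mixed derivatives of a solution of the general heavenly equation \cite{KSS,PS}, which here reduces to the Pl\"ucker relation between the four vectors $(1,q_j)$. The form (\ref{ver}) defines a flat Veronese web whose leaves contain the leaves of $\ker\be^t$. This is a hidden symmetry of the kind studied in \cite{DM}. We do not claim that these metrics come from the Hirota system.
\end{rema}

\section{Uniqueness of the superposition}
\label{s5}

The periodic solutions of the linearized equation $\square_0\theta=0$ are Fourier series over the null vectors of $\Gamma^*$. We now prove a nonlinear version of this statement. Write $Q(k,k')$ for the polarization of $Q$ and $\|\cdot\|_s$ for the $C^s$ norm.

\begin{defi}\label{defDio}
The lattice $\Gamma$ is \emph{Diophantine with $N$ null directions} if there are pairwise non-proportional nonzero null vectors $k_1,\dots,k_N\in\Gamma^*$ and constants $\gamma,\tau>0$ such that, for all nonzero $k\in\Gamma^*$,
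\begin{align}
|Q(k)|&\ge\gamma|k|^{-\tau}\qquad\text{if }k\notin\Z k_1\cup\dots\cup\Z k_N,\label{D1}\\
|Q(k,k_j)|&\ge\gamma|k|^{-\tau}\qquad\text{if }k\notin\Z k_j .\label{D2}
\end{align}
\end{defi}

Null vectors with the same spectral parameter are orthogonal, so (\ref{D2}) implies that the $\la_j$ are pairwise different.

\begin{rema}
Every real quadratic form of signature $(2,2)$ on $\Z^4$ is $Q|_{\Gamma^*}$ for some $\Gamma$. Fix $0\le N\le4$ and consider the forms vanishing on the first $N$ basis vectors. Each expression $Q(k)$, $Q(k,k_j)$ in (\ref{D1}), (\ref{D2}) is a nontrivial integer combination of the remaining entries of the Gram matrix, with coefficients $O(|k|^2)$. By the Borel--Cantelli lemma almost every such form satisfies the definition.
\end{rema}

\begin{theo}\label{thUniq}
Let $\Gamma$ be Diophantine with $N$ null directions. There are an integer $s$ and $\delta>0$ such that every smooth solution of (\ref{MA}) on $\C^2/\Gamma$ with $\|\theta\|_s\le\delta$ is, up to a constant, a superposition $\theta(H)$ of $N$ waves with covectors $k_1,\dots,k_N$. The functions $H_j$ are smooth and unique up to additive constants. In particular, for $N=0$ the solution is constant.
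\end{theo}

For $\om=\om_0+\ddb\theta(H)$ put $\square_Hw=(\om\wedge\ddb w)/(\Om\wedge\bar\Om)$. The proof rests on the following lemma, which is proved in Appendix \ref{apA}.

\begin{lemm}\label{lemLin}
There are integers $d$ and $s_0>d$, and $\epsilon_0>0$, with the following property. Let $H$ be smooth with $\|H\|_{s_0}\le\epsilon_0$, and let $w$ be a smooth real function on $M$ of mean zero. Then there are real $2\pi$-periodic functions $f=(f_1,\dots,f_N)$ such that
\begin{gather}
\Big\|w-\sum_jf_j(\ph_j)\Big\|_0\le C\,\|w\|_{s_0}^{1/2}\,\|\square_Hw\|_{s_0}^{1/2},\label{lin1}\\
\|f\|_s\le C_s\big(\|w\|_{s+d}+\|H\|_{s+d}\|w\|_d\big)\quad\text{for all }s.\label{lin2}
\end{gather}
The constants do not depend on $H$ or $w$.
\end{lemm}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{thUniq}]
We use the standard interpolation inequalities, smoothing operators and tame estimates for products, compositions and inverses \cite{Ham}. For $\|H\|_{s_0}$ small they give $\|\theta(H)\|_s\le C_s(1+\|H\|_{s+1})$. As in (\ref{dtheta}), the derivative of $\theta(H)$ in the direction $f$ is $\sum f_j(\ph_j)$. The derivative of $\ph$ is $O(\|f\|_1)$. Hence, if $H$ and $H+f$ are both small,
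\begin{equation}\label{taylor}
\Big\|\theta(H+f)-\theta(H)-\sum_jf_j(\ph_j)\Big\|_0\le C\|f\|_1^2 .
\end{equation}

Put $S=20(s_0+2)$ and $\delta_n=\delta_0^{(5/4)^n}$, with $\delta_0$ small. Assume that $\theta$ has mean zero and $\|\theta\|_{S+d}\le\delta_0$. We construct $H^{(n)}$, starting from $H^{(0)}=0$, such that
\begin{equation}\label{ind}
\|w_n\|_0\le\delta_n,\qquad 1+\|H^{(n)}\|_{S+d+1}\le\delta_n^{-1},\qquad \|H^{(n)}\|_{s_0}\le\sum_{i<n}\delta_i^{1/2}\le\epsilon_0 .
\end{equation}
Here $w_n$ is $\theta-\theta(H^{(n)})$ minus its mean. Below, $\lesssim$ hides constants independent of $n$ and $\delta_0$.

Assume (\ref{ind}). Then $\|w_n\|_{S+d}\lesssim\delta_n^{-1}$, and interpolation gives $\|w_n\|_{s_0+2}\lesssim\delta_n^{9/10}$. Both $\theta$ and $\theta(H^{(n)})$ solve (\ref{MA}), so $2\om\wedge\ddb w_n=-(\ddb w_n)^2$ and
\[
\|\square_{H^{(n)}}w_n\|_{s_0}\lesssim\delta_n^{9/5}.
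\]
Lemma \ref{lemLin} provides $f$ with
\[
\Big\|w_n-\sum_jf_j(\ph_j)\Big\|_0\lesssim\delta_n^{27/20},\qquad
\|f\|_1\lesssim\delta_n^{9/10},\qquad \|f\|_S\lesssim\delta_n^{-1}.
\]
By interpolation $\|f\|_{s_0}\lesssim\delta_n^{4/5}$.

Let $T_K$ be a smoothing operator at frequency $K=\delta_n^{-1/(5d+5)}$, and put $H^{(n+1)}=H^{(n)}+T_Kf$. Then
\[
\|T_Kf\|_{s_0}\lesssim\delta_n^{4/5},\qquad
\|T_Kf\|_{S+d+1}\lesssim K^{d+1}\delta_n^{-1}=\delta_n^{-6/5},\qquad
\|f-T_Kf\|_0\lesssim K^{-S}\delta_n^{-1}\le\delta_n^2 .
\]
Together with (\ref{taylor}) this gives $\|w_{n+1}\|_0\lesssim\delta_n^{27/20}$. Since $6/5<5/4<27/20$, the inequalities (\ref{ind}) hold for $n+1$ when $\delta_0$ is small. Thus $H^{(n)}$ converges in $C^{s_0}$ to some $H$, and $\theta=\theta(H)+\mathrm{const}$.

It remains to prove smoothness and uniqueness. For $|\la|<1$ we have $B^\la\wedge\overline{B^\la}=(1-|\la|^2)^2\,\Om\wedge\bar\Om$, so the smooth form $B^\la$ defines a complex structure on $M$. The components of $\mu(\la)$ are $C^1$ and holomorphic for it, hence smooth. The functions $\la/(\la-\la_j)$ are linearly independent, so by (\ref{mu}) each $h_j(\ph_j)$ is smooth. By (\ref{phase}) the submersion $\ph_j$ is smooth, and hence so is $h_j$.

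Suppose two sets of data give the same $\theta$. The difference of their functions $\mu(\la)$ is holomorphic on the compact surface $M$, hence constant. So $\theta$ determines each $h_j(\ph_j)$ up to a constant. By (\ref{atpole}),
\[
h_j\,\be(\al_j)=-d\big(H_j(\ph_j)\,d\nu_j-\tfrac14h_j^2\,d\psi_j\big)
\]
is exact on $M$. Multiplying by $\Om$ and integrating shows that $h_j(\ph_j)$ has mean zero. Therefore $\theta$ determines $h_j(\ph_j)$, then $\ph_j$, and finally $h_j$.
\end{proof}

\section{Concluding remarks}
\label{s6}

Three questions remain open.
\begin{itemize}
\item Theorem \ref{thKod} is global, whereas Theorem \ref{thUniq} concerns a neighbourhood of the flat metric. We expect every Gindikin structure on a torus to be built from countably many plane waves. The first case to decide is whether the metric must be flat when $\Gamma^*$ contains no nonzero null vector.
\item The lattice $2\pi\Z[i]^2$ has infinitely many null directions, and the null vectors of $\Gamma^*$ with a given spectral parameter may span a plane. The proof of Lemma \ref{lemLin} does not cover this case.
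\item On a general compact SDVE manifold the three parallel 2-forms exist only on the universal cover. It would be interesting to know which further examples appear when their monodromy is infinite.
\end{itemize}

\appendix

\section{Appendix: The wave equation on a superposition background}
\label{apA}

Here we prove Lemma \ref{lemLin}. Put $F=\square_Hw$. We solve the equation
\begin{equation}\label{laxeq}
(dv-\p w)\wedge B^\la=0
\end{equation}
up to errors controlled by $F$, and recover $w$ from the residues of $v(\la)$. Let $\rho(\la)$ be the spherical distance from $\la\in\C\mathbb P^1$ to $\{\la_1,\dots,\la_N\}$, with $\rho=1$ if $N=0$. Near $\la=\infty$ the form $B^\la$ is to be replaced by $\la^{-2}B^\la$.

\medskip
\noindent\underline{Step 1: straightening $B^\la$.}
Let $B_0^\la=\Om+\la\om_0+\la^2\bar\Om$. Define $\Phi_\la:M\to M$ by
\[
\Phi_\la(z)=z-i\sum_j\frac{\la e^{-i\al_j}}{|\la-\la_j|^2}\,\ka_jh_j .
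\]
This map depends smoothly on $\la\in\C\mathbb P^1\setminus\{\la_j\}$ and is the identity for $\la=0,\infty$. One checks that $\Phi_\la+\la\bar\Phi_\la=\mu(\la)$, so $\Phi_\la^*B_0^\la=B^\la$. Both $B^\la\wedge\overline{B^\la}$ and $B_0^\la\wedge\overline{B_0^\la}$ equal $(1-|\la|^2)^2\,\Om\wedge\bar\Om$. Hence $\Phi_\la$ has Jacobian one for $|\la|\ne1$, and by continuity for all $\la\ne\la_j$. Being homotopic to the identity, it is a diffeomorphism.

Since the Jacobian is one, each derivative of $\Phi_\la^{\pm1}$, in the point or in $\la$, is bounded by a constant times a power of $\rho^{-1}$. The constant depends on finitely many derivatives of $H$.

\medskip
\noindent\underline{Step 2: the flat problem.}
The kernel of $B_0^\la$ is spanned by $L_A=\p_{\bar z^A}-\la\p_{z^A}$, $A=1,2$. For $k=[\xi,z]+[\bar\xi,\bar z]$ put $\ell_A=L_Ak$, so that $|\ell|=|\bar\xi-\la\xi|$. Taking the bracket of $\bar\xi-\la\xi$ with $\xi$ and with $\bar\xi$ gives $|\ell|\ge\max(1,|\la|)\,|Q(k)|/|\xi|$. For $k=nk_j$ we have $|\ell|=|n\ka_j|\,|\la-\la_j|$. By (\ref{D1}),
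\begin{equation}\label{symb}
|\ell|\gtrsim(1+|\la|)\,\rho(\la)\,|k|^{-\tau-1}\qquad\text{for all nonzero }k\in\Gamma^*.
\end{equation}

For a 1-form $a$ put $a_A=a(L_A)$. Let $P_\la a$ be the function of mean zero with Fourier coefficients
\[
\widehat{P_\la a}(k)=\frac{\bar\ell_1\hat a_1(k)+\bar\ell_2\hat a_2(k)}{i|\ell|^2}.
\]
It depends only on $a\wedge B_0^\la$, and $P_\la du=u$ if $u$ has mean zero. For $k\ne0$, the Fourier coefficient of $(a-dP_\la a)(L_A)$ is the $A$-th component of
\[
\frac{\ell_1\hat a_2-\ell_2\hat a_1}{|\ell|^2}\,(-\bar\ell_2,\bar\ell_1).
\]
The numerator is, up to a factor, the Fourier coefficient of $da(L_1,L_2)$. Hence
\begin{equation}\label{homot}
(a-dP_\la a)\wedge B_0^\la=\langle a\rangle\wedge B_0^\la+R_\la(da\wedge B_0^\la),
\end{equation}
where $\langle a\rangle$ is the mean of $a$ and $R_\la$ is a Fourier multiplier. By (\ref{symb}), the symbols of $P_\la$ and $R_\la$ and their first derivatives in $\la,\bar\la$ are bounded by a constant times a fixed power of $|k|/\rho$.

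\medskip
\noindent\underline{Step 3: an almost holomorphic solution.}
Put
\[
a=\Phi_{\la*}\p w,\qquad v(\la)=\Phi_\la^*P_\la a,\qquad e(\la)=(dv-\p w)\wedge B^\la .
\]
Then $v$ has mean zero, $v(0)=0$ and $v(\infty)=w$.

We claim that $e$ depends on $w$ only through $F$. First, $d\p w\wedge B^\la$ is a constant multiple of $\la F\,\Om\wedge\bar\Om$. This takes care of the last term of (\ref{homot}). Next, let $\zeta$ be a constant 1-form. Then $\Phi_\la^*\zeta=\zeta+dq$ with $q=\zeta(\Phi_\la-z)$. The coefficients of $B^\la$ are closed and of pure type, so $\p w\wedge B^\la\wedge\zeta$ is $\p$-exact. Therefore
\[
\int_M a\wedge B_0^\la\wedge\zeta=\int_M\p w\wedge B^\la\wedge dq=\int_Mq\,d\p w\wedge B^\la ,
\]
which expresses $\langle a\rangle\wedge B_0^\la$ through $F$.

Since $B^\la$ is holomorphic in $\la$, we have $d(\p_{\bar\la}v)\wedge B^\la=\p_{\bar\la}e$. So $\p_{\bar\la}v$ is recovered from $\p_{\bar\la}e$ by means of $P_\la$. By Steps 1 and 2 there are integers $p$ and $s_1$, depending only on $\tau$, such that
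\begin{equation}\label{vest}
\|v(\la)\|_0\lesssim\rho^{-p}\|w\|_{s_1},\qquad \|\p_{\bar\la}v(\la)\|_0\lesssim\rho^{-p}\|F\|_{s_1}.
\end{equation}
Fix small disjoint circles $C_j$ around the points $\la_j$. On these circles the maps $w\mapsto v$ and $F\mapsto e$ satisfy tame estimates of the form (\ref{lin2}), with a fixed loss of derivatives.

\medskip
\noindent\underline{Step 4: the residues.}
Write $u\approx0$ if for every $s$ there is $s'$ such that
\[
\|u\|_s\lesssim\|w\|_{s'}^{1/2}\|F\|_{s'}^{1/2}
\]
whenever $\|H\|_{s'}$ is small. Note that $F\approx0$, since $\|F\|_s\lesssim\|w\|_{s+2}$. For $m\ge0$ define the functions of mean zero
\[
v_{j,m}=\frac1{2\pi i}\oint_{C_j}(\la-\la_j)^m\,v(\la)\,\frac{d\la}{\la}.
\]
Apply the Cauchy--Pompeiu formula to $v\,d\la/\la$ outside the circles, and Stokes' formula to $(\la-\la_j)^pv\,d\la/\la$ in the punctured disc bounded by $C_j$. By (\ref{vest}), the $C^0$ norms of $w-\sum_jv_{j,0}$ and of $v_{j,p}$ are $O(\|F\|_{s_1})$. Their $C^{2s}$ norms are bounded by a norm of $w$. Interpolation gives
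\begin{equation}\label{res}
w\approx\sum_jv_{j,0},\qquad v_{j,p}\approx0 .
\end{equation}

The kernel of $B^\la$ is spanned by the Mason--Newman fields $X_A(\la)=\p_{\bar z^A}+\la V_A$ \cite{MN}. Here $V_A$ is the $(1,0)$-field with $\iota_{V_A}\Om=-\iota_{\p_{\bar z^A}}\om$. It is divergence free and has mean $-\p_{z^A}$. Equation (\ref{laxeq}) is equivalent to $X_A(\la)v=\la V_Aw$, so on $C_j$ we have $X_A(\la)v\approx\la V_Aw$. Multiplying by $(\la-\la_j)^m/\la$ and integrating gives
\begin{equation}\label{rec}
X_A(\la_j)\,v_{j,m}+V_A\,v_{j,m+1}\approx0,\qquad m\ge0 .
\end{equation}

\medskip
\noindent\underline{Step 5: approximate first integrals.}
We show that $X_A(\la_j)u\approx0$, $A=1,2$, implies $u\approx f(\ph_j)$ for a periodic function $f$.

The pair $(x(\al_j),x'(\al_j))$ is a system of real linear coordinates on $\C^2$. Define $\Psi_j:M\to M$ by
\[
x(\al_j)\circ\Psi_j=n_j(\al_j),\qquad x'(\al_j)\circ\Psi_j=n_j'(\al_j).
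\]
For small $H$ this is a diffeomorphism close to the identity, and $k_j\circ\Psi_j=\ph_j$. Let $Y$ be the constant vector field with components $(0,\ka_j)$ in these coordinates. Its pull-back by $\Psi_j$ annihilates $\ph_j$, $\nu_j$ and $\psi_j$. By (\ref{atpole}) it lies in $\ker B^{\la_j}$, and so $Y(u\circ\Psi_j^{-1})\approx0$.

The number $k(Y)$ is a fixed nonzero multiple of $Q(k,k_j)$. By (\ref{D2}), the part of $u\circ\Psi_j^{-1}$ with Fourier modes outside $\Z k_j$ is $\approx0$. The remaining part is $f(k_j)$, as required.

\medskip
\noindent\underline{Step 6: the poles are simple.}
Suppose that $m\ge1$ and $v_{j,m+1}\approx0$. By (\ref{rec}) and Step 5, $v_{j,m}\approx f(\ph_j)$. Then (\ref{rec}) for $m-1$ gives
\[
r_A:=X_A(\la_j)\,v_{j,m-1}+f'(\ph_j)\,V_A\ph_j\approx0 .
\]
Integrate this against $e^{-in\ph_j}$. The first term drops out, since $X_A(\la_j)$ is divergence free and annihilates $\ph_j$. For a periodic function $G$ with mean $\langle G\rangle$, the difference $G-\langle G\rangle$ has a periodic primitive, so
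\[
\int G(\ph_j)\,V_A\ph_j=\langle G\rangle\int V_A\ph_j=-\langle G\rangle\,\p_{z^A}k_j .
\]
Thus $-\widehat{f'}(n)\,\p_{z^A}k_j=\int r_Ae^{-in\ph_j}$. Integration by parts bounds the right hand side by $C_s|n|^{-s}\|r_A\|_s$. Since $\p_{z^A}k_j\ne0$ for some $A$, we get $f'\approx0$. As $v_{j,m}$ has mean zero, $v_{j,m}\approx0$.

Descending from $v_{j,p}\approx0$ we reach $v_{j,1}\approx0$. One more use of (\ref{rec}) and Step 5 gives $v_{j,0}\approx f_j(\ph_j)$. Taking real parts in (\ref{res}) proves (\ref{lin1}) for large $s_0$. Finally, $f_j$ is a Fourier projection of $v_{j,0}\circ\Psi_j^{-1}$, so the tame estimate of Step 3 gives (\ref{lin2}). \qed

\section{Appendix: A criterion of geodesic completeness}
\label{apB}

A compact pseudo-Riemannian manifold need not be complete. For Gindikin structures we have the following sufficient condition.

\begin{lemm}\label{lemCompl}
Let $M$ be compact with a Gindikin structure. Suppose that near every $\al_0\in\R$ there is a smooth family $\chi_\al$ of closed, nowhere vanishing real 1-forms on $M$ with $\chi_\al\wedge\be(\al)=0$. Then the SDVE metric is geodesically complete.
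\end{lemm}

\begin{proof}
By Theorem \ref{thGin}, $TM=S\oplus S$, where $S$ is a rank two bundle with a connection and a parallel area form $[\,,]$. For $X=(X_0,X_1)$ put $X(\al)=X_0\cos\al+X_1\sin\al$. Then $\be(\al)(X,Y)=[X(\al),Y(\al)]$, and $g(X,X)$ is a constant multiple of $[X_0,X_1]$. Fix a Euclidean metric on $S$ with area form $[\,,]$.

We have $\chi_\al(X)=[a_\al,X(\al)]$ for a nowhere vanishing section $a_\al$ of $S$. The closedness of $\chi_\al$ means $[\nabla_Xa_\al,Y(\al)]=[\nabla_Ya_\al,X(\al)]$. Hence
\begin{equation}\label{par}
|\nabla_Xa_\al|\le C|X(\al)| .
\end{equation}

Suppose that a geodesic ends in finite time. Its velocity $v$ then satisfies $|v|\to\infty$. The sections $v_0,v_1$ are parallel along it. For large $|v|$ choose $\al$, smoothly in time, so as to minimize $|v(\al)|$. Then $v(\al)$ is orthogonal to $v'(\al):=\p_\al v(\al)$, and $|v(\al)|\,|v'(\al)|=|[v_0,v_1]|$ is constant. Thus $|v'(\al)|$ is comparable to $|v|$, and $|v(\al)|=O(|v|^{-1})$.

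Differentiating the orthogonality relation gives
\[
\dot\al\,\big(|v'(\al)|^2-|v(\al)|^2\big)=O(|v|).
\]
So $\dot\al=O(|v|^{-1})$, and $\al$ tends to a limit $\al_0$. Take the family $a_\al$ near $\al_0$ and complete it to a smooth frame with $[a_\al,b_\al]=1$. Put
\[
p=[a_\al,v'(\al)],\qquad q=[b_\al,v'(\al)],
\]
so that $|p|+|q|$ is comparable to $|v|$.

By (\ref{par}) and the bound on $\dot\al$ we have $\dot p=O(1)$, so $p$ is bounded. Write $\nabla_vb_\al=xa_\al+yb_\al$. Then $x=O(|v|)$ and $y=-[\nabla_va_\al,b_\al]=O(|v|^{-1})$. Therefore
\[
\dot q=xp+yq+O(1)=O(1+|q|).
\]
Hence $q$ is bounded too, which contradicts $|v|\to\infty$.
\end{proof}

\end{document}
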